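\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\SD}{\mathcal D}
\newcommand{\SE}{\mathcal E}
\newcommand{\SH}{\mathcal H}
\newcommand{\SN}{\mathcal N}
\newcommand{\SV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Lipschitz rigidity of self-affine carpets]
{Lipschitz rigidity and classification of self-affine carpets with non-uniform fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
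Let $E$ be a Lalley-Gatzouras carpet, or a row-dominated Bara\'nski carpet, with non-uniform fibers.
We attach to $E$ an algebraic hypersurface and prove that, up to an explicit twist, it is invariant under bi-Lipschitz maps and even under quasi-Lipschitz maps. No separation or disconnectedness is assumed.
It follows that two Lipschitz equivalent carpets with generic ratios are made of the same rectangles, row by row.
We then classify all separated Lalley-Gatzouras carpets up to quasi-Lipschitz equivalence, and those with non-uniform fibers and coplanar rows up to Lipschitz equivalence.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Let $\{J_j\}_{j\in\SE}$ be a finite family of closed subintervals of $[0,1]$ with disjoint interiors, and for each $j\in \SE$ let $\{I_d\}_{d\in\SD_j}$ be a non-empty family of the same kind. Put $\SD=\bigsqcup_j\SD_j$. For $d\in\SD_j$ we call $I_d\times J_j$ a \emph{cell} in \emph{row} $j$, and we write $a_d$ for its width and $b_d=b_j$ for its height. We assume that $0<a_d,b_d<1$ and $\#\SD>1$. Let $S_d$ be the affine map with linear part $\operatorname{diag}(a_d,b_d)$ which sends $[0,1]^2$ onto the cell $d$. The attractor $E$ of $\{S_d\}_{d\in\SD}$ is a \emph{Lalley-Gatzouras carpet} \cite{LG} if $a_d<b_d$ for all $d$. It is a \emph{Bara\'nski carpet} \cite{Bar} if any two intervals $I_d$ coincide or have disjoint interiors, so that the cells also form columns. Bedford-McMullen carpets belong to both classes. A carpet is always understood to come with its cells.

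We write $X\sim Y$, and call the compact metric spaces $X$ and $Y$ \emph{Lipschitz equivalent}, when some bijection between them distorts distances by a bounded factor. Following Xi \cite{Xi}, we call them \emph{quasi-Lipschitz equivalent}, and write $X\approx Y$, when some bijection $f:X\to Y$ satisfies
$$
\frac{\log d_Y(f(x),f(y))}{\log d_X(x,y)}\longrightarrow 1\quad\text{uniformly as } d_X(x,y)\to0 .
$$
The first relation implies the second.

A basic question, going back to Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}, is how much the Lipschitz class of a fractal knows about its contraction ratios. For strongly separated self-similar sets, Rao, Ruan and Wang \cite{RRW} answered it for multiplicatively independent ratios, and Rao and Zhang \cite{RZ} for coplanar ratios.

For self-affine carpets, the known classifications concern Bedford-McMullen carpets, where all cells have one size. Li, Li and Miao \cite{LLM} gave a sufficient condition for equivalence, and invariants were found in \cite{MXX,FY,RYZ,BK,RXZ}. In particular, Rao, Yang and Zhang \cite{RYZ} and Rao, Xu and Zhang \cite{RXZ} showed that, on a fixed grid, the Lipschitz class usually determines the numbers of cells in the rows. Yang and Zhang \cite{YZ} classified the totally disconnected carpets with vacant rows and uniform fibers. For Lalley-Gatzouras and Bara\'nski carpets, Huang, Rao, Wen and Xu \cite{HRWX} proved that bi-Lipschitz maps preserve a certain box-counting measure up to constants, and hence its multifractal spectrum. To our knowledge, it was not known whether the ratios of these carpets can be recovered, and no classification was available. These are the problems we address.

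We begin with some notation. The widths in row $j$ are recorded by the function
$$
P_j(\xi)=\sum_{d\in\SD_j}a_d^{\xi},\qquad \xi\in\R .
$$
The carpet has \emph{uniform fibers} if the equations $P_j(\xi)=1$, $j\in\SE$, have a common solution. For a Lalley-Gatzouras carpet this is equivalent to $\dim_HE=\dim_BE$ (\cite{LG}). Define $\tau_0=\tau_0(E)$ and the function $\sigma(\tau)$ by
\begin{equation}\label{eq:sigma}
\sum_{j}b_j^{\tau_0}=1,\qquad \sum_jb_j^{\tau}P_j(\sigma(\tau))=1,
\end{equation}
and put $\sigma_0=\sigma(\tau_0)$, $s_0=\sigma_0+\tau_0$. A Bara\'nski carpet is \emph{row-dominated} if $s_0>s_0^*$, where $s_0^*$ is the same number computed with the axes exchanged. Unless $s_0=s_0^*$, this can be arranged by a reflection. We denote by $\SN$ the class of all Lalley-Gatzouras carpets and row-dominated Bara\'nski carpets which have non-uniform fibers.

Let $\GG$ be the multiplicative group of pairs $(b,P)$, where $b>0$ and $P$ is a quotient of two functions of the form $\sum_ic_ia_i^\xi$ with $c_i,a_i>0$. We call $(b_j,P_j)\in\GG$ the \emph{weight} of row $j$. The \emph{row polynomial} of $E$ and its \emph{twist} by $c\in\R$ are the elements
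$$
\Phi_E=\sum_{j\in\SE}[b_j,P_j],\qquad \Phi_E^c=\sum_{j\in\SE}b_j^{c}\,[b_j,P_j(\cdot-c)]
$$
of the group ring $\R[\GG]$. Thus twisting multiplies the number of rows of height $b$ by $b^c$, and the number of cells of width $a$ in a row by $a^{-c}$. The $n$-th iterate of the system has row polynomial $(\Phi_E)^n$. For $A=\sum c_g[g]\in\R[\GG]$ and $\lambda\in\Hom(\GG,\R)$, put
$$
A(\lambda)=\sum c_ge^{\lambda(g)},\qquad \SV(A)=\{\lambda;~A(\lambda)=1\}.
$$
We call $\SV(\Phi_E)$ the \emph{row surface} of $E$. Finitely many weights generate a group isomorphic to $\Z^N$. Hence $\Phi_E$ is a Laurent polynomial, and the row surface is described by the positive solutions of $\Phi_E=1$.

Whenever two carpets $E$ and $F$ are compared, we set
$$
c=\tau_0(F)-\tau_0(E).
$$
Our main result holds for connected and disconnected carpets alike.

\begin{thm}\label{thm:main}
Let $E,F\in\SN$. If $E\approx F$, then $\SV(\Phi_E)=\SV(\Phi_F^c)$.
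\end{thm}

Borrowing a term from \cite{RZ}, we say that $E$ has \emph{coplanar rows} if some homomorphism $\GG\to\R$ takes the value $1$ on all its row weights. This holds if the rows have equal heights. It also holds if the row weights are multiplicatively independent, which is the case for almost every choice of heights and for every carpet in $\SN$ with two rows.

\begin{thm}\label{thm:rigid}
Let $E,F\in\SN$ and $E\approx F$.

$(i)$ If both have coplanar rows, then $(\Phi_E)^n=(\Phi_F^c)^{n'}$ for some $n,n'\ge1$.

$(ii)$ If each of them has a row with exactly one widest cell, then $c=0$.

$(iii)$ If, in addition to the hypothesis of $(ii)$, the row weights of each carpet are multiplicatively independent, then $\Phi_E=\Phi_F$. That is, the rows of $E$ and $F$ can be paired so that paired rows have the same height and the same list of widths.
\end{thm}

No arithmetic condition is imposed on the widths. They may, for instance, all be powers of $1/2$.

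We turn to sufficient conditions. A Lalley-Gatzouras carpet is \emph{separated} if the intervals $J_j$ are pairwise disjoint, and so are the intervals $I_d$ within each row. For these carpets the invariant of Theorem \ref{thm:main} is complete.

\begin{thm}\label{thm:quasi}
Let $E,F$ be separated Lalley-Gatzouras carpets. Then $E\approx F$ if and only if one of the following holds:

$(i)$ both have uniform fibers and $\dim_HE=\dim_HF$;

$(ii)$ both have non-uniform fibers and $\SV(\Phi_E)=\SV(\Phi_F^c)$.
\end{thm}

A bi-Lipschitz map can realize a twist only under an arithmetic resonance.

\begin{thm}\label{thm:lip}
Let $E,F$ be separated Lalley-Gatzouras carpets with non-uniform fibers and coplanar rows. Then $E\sim F$ if and only if both of the following hold:

$(i)$ $(\Phi_E)^n=(\Phi_F^c)^{n'}$ for some $n,n'\geq 1$;

$(ii)$ either $c=0$, or all widths and heights of $E$ and $F$ are integer powers of a single number.
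\end{thm}

\begin{example}
On the grid with $27$ columns and $8$ rows, take separated carpets $E$ and $F$ whose non-empty rows have $(6,3)$ and $(2,2,1,1)$ cells. It is shown in \cite{RYZ} that $E\not\sim F$. Here $c=1/3$ and $\Phi_E=\Phi_F^c$, so Theorem \ref{thm:quasi} gives $E\approx F$. Hence no quasi-Lipschitz invariant can tell these two carpets apart.
\end{example}

\begin{remark}
(i) K\"aenm\"aki, Ojala and Rossi \cite[Theorem A]{KOR} proved that quasisymmetric maps between their horizontal carpets are quasi-Lipschitz. For carpets in $\SN$ which are of that type after exchanging the axes, Theorems \ref{thm:main} and \ref{thm:rigid} therefore hold for quasisymmetric equivalence as well.

(ii) We do not obtain the Lipschitz classification of carpets with uniform fibers, which includes that of all strongly separated self-similar sets (take a single row). For non-coplanar rows, and for non-separated carpets, our conditions for Lipschitz equivalence are necessary ones only.
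\end{remark}

The idea behind Theorem \ref{thm:main} is as follows. Counting boxes produces an invariant measure, as in \cite{RYZ,HRWX}. When the fibers are non-uniform, this measure gives different masses to boxes of the same size. We may then count boxes again, with weights made from these masses, and obtain new invariant measures. Repeating the process yields a linear space of invariant weights which is closed under a nonlinear analytic map. This space is large enough to contain all the functions $P_j$.

Section 2 contains the weighted counting estimates, and Section 3 studies the space of invariant weights. Theorems \ref{thm:main} and \ref{thm:rigid} are deduced in Section 4. Sections 5 and 6 are devoted to Theorems \ref{thm:quasi} and \ref{thm:lip}. Primes always refer to $F$. The letters $C$ and $\gamma$ denote positive constants which may change from line to line, and $\asymp$ means equality up to a bounded factor.

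\section{\textbf{Approximate squares and their buffers}}

Let $E\in\SN$. Since the fibers are non-uniform, there are at least two rows, and some row has at least two cells. Hence no side of $[0,1]^2$ is touched by all cells. Let $\Sigma=\SD^\infty$ and let $\pi:\Sigma\to E$ be the coding map. The symbols $a$, $b$ and $P$ are extended multiplicatively to words.

\begin{defi}
For $\omega\in\Sigma$ and $t\ge0$, let $k=k_t(\omega)$ and $l=l_t(\omega)$ be the least integers with $a_{\omega|k}\le e^{-t}$ and $b_{\omega|l}\le e^{-t}$. Let $\widehat Q_t(\omega)$ be the product of the horizontal side of $S_{\omega|k}([0,1]^2)$ and the vertical side of $S_{\omega|l}([0,1]^2)$. The set $Q_t(\omega)$ of all sequences with this same rectangle is an \emph{approximate square}, or simply a \emph{square}, of rank $t$. It is \emph{wide} if $k\le l$ and \emph{tall} otherwise.
\end{defi}

The rectangles of rank $t$ have disjoint interiors and sides $\asymp e^{-t}$. A wide square is obtained by prescribing $\omega|k$ and the rows of $\omega_{k+1},\dots,\omega_l$. We call this word of rows its \emph{buffer} and denote it by $u_t(\omega)$. Tall squares occur only in Bara\'nski carpets. They are obtained by prescribing $\omega|l$ and the columns of $\omega_{l+1},\dots,\omega_k$, and their buffer is empty by convention.

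For $h\in\R^{\SE}$ and a word of rows $w$, let $h(w)$ be the sum of $h$ over the letters of $w$. Let $h(Q)$ be the value of $h$ on the buffer of $Q$. Define analytic functions $\tau(h)$ and $s(h)$ by
$$
\sum_je^{h_j}b_j^{\tau(h)}=1,\qquad s(h)=\tau(h)+\sigma(\tau(h)).
$$
By the strict convexity of the exponential,
\begin{equation}\label{eq:nonconst}
x\mapsto\tau(xh)\ \text{ is not constant if } h\ne0 .
\end{equation}

Put $H_\xi=(\log P_j(\xi))_{j\in\SE}$. Let $\nu_\tau$ be the Bernoulli measure on $\Sigma$ with weights $a_d^{\sigma}b_d^\tau$, where $\sigma=\sigma(\tau)$, and let $\mu=\nu_{\tau_0}$. A wide square has measure $a_{\omega|k}^\sigma b_{\omega|l}^\tau P_{u_t(\omega)}(\sigma)$. A tall square lies between the cylinders of $\omega|k$ and $\omega|l$. Hence
\begin{equation}\label{eq:mass}
\log\nu_\tau(Q_t)=-(\sigma+\tau)t+H_\sigma(Q_t)+O\big(1+(k_t-l_t)_+\big).
\end{equation}
The conditions defining $Q_{t-1}$ and $Q_t$ differ at boundedly many positions, so
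\begin{equation}\label{eq:parent}
\nu_\tau(Q_{t-m})\le C^m\nu_\tau(Q_t)\quad\text{for integers } 0\le m\le t.
\end{equation}

Given $h$ and $r$, let $\PP_{h,r}$ be the following law on $\Sigma$. Digits are drawn independently according to $\nu_{\tau(h)}$ up to the stopping time $k_r$. Afterwards, each $d\in\SD_j$ is drawn with probability $e^{h_j}b_j^{\tau(h)}/\#\SD_j$. Then
\begin{equation}\label{eq:P}
\PP_{h,r}(R)\asymp e^{-s(h)r+h(R)}\quad\text{for every wide square $R$ of rank $r$.}
\end{equation}

Let $p_d$ be the weights of $\mu$ and let $q_j=\sum_{d\in\SD_j}p_d$. Put $\chi_a=\sum p_d|\log a_d|$ and $\chi_b=\sum p_d|\log b_d|$.

\begin{lemma}\label{lem:tall}
There is $\eta>0$ such that the number of tall squares of rank $t$ is $O(e^{(s_0-\eta)t})$, and their total $\nu_\tau$-measure is $O(e^{-\eta t})$ for $\tau$ near $\tau_0$. Moreover, $\chi_b<\chi_a$.
\end{lemma}

\begin{proof}
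Only the Bara\'nski case needs an argument. Exchanging the axes and applying \eqref{eq:P} with $h=0$, we see that there are $O(e^{s_0^*t})$ tall squares. The $\mu$-measure of one of them is $a_{\omega|k}^{\sigma_0}b_{\omega|l}^{\tau_0}$ times a product of partial sums of $\sum_jb_j^{\tau_0}=1$, so it is $O(e^{-s_0t})$. Thus their union has exponentially small $\mu$-measure. As it depends on $O(t)$ digits only, the same is true for all Bernoulli measures close to $\mu$.

By the law of large numbers, the linear function $\tilde p\mapsto\sum\tilde p_d\log(b_d/a_d)$ is therefore non-negative at all probability vectors near $p$. If it vanished at $p$, then $a_d=b_d$ for all $d$, which would give $s_0=s_0^*$.
\end{proof}

Neighbouring squares may have very different buffers, and the next notion keeps track of this. Until the end of Section 3, $t$ and $r$ are integers. Fix a non-negative function $\kappa(t)=o(t)$. The \emph{margin} $m_t(\omega)$ is the least integer $m\in[0,t]$ such that either $m=t$, or the open $e^{-t+\kappa(t)}$-neighbourhood of $\widehat Q_t(\omega)$ lies in $\widehat Q_{t-m}(\omega)$. In both cases,
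\begin{equation}\label{eq:margin}
\operatorname{dist}\big(\pi\tilde\omega,\widehat Q_t(\omega)\big)<e^{-t+\kappa(t)}\ \Longrightarrow\ \tilde\omega\in Q_{t-m_t(\omega)}(\omega).
\end{equation}
Put $n_t=m_t+(k_t-l_t)_+$. This number is $O(t)$. It depends only on $Q=Q_t(\omega)$, so we also write it as $n(Q)$.

\begin{lemma}\label{lem:run}
Suppose $m_t(\omega)>m$, and let $i=\lfloor\gamma(m-\kappa(t))-C\rfloor$ be positive. Then $k_{t-m}+i\le k_t$ and $l_{t-m}+i\le l_t$. Moreover, either the $i$ cells following position $k_{t-m}$ all touch the same vertical side of $[0,1]^2$, or the $i$ cells following position $l_{t-m}$ all touch the same horizontal side.
\end{lemma}

\begin{proof}
Let $\rho$ be the least of all widths and heights, and take $\gamma=1/|\log\rho|$. The first assertion is then clear. The rectangle $\widehat Q_t$ is within $e^{-t+\kappa(t)}$ of a side of $\widehat Q_{t-m}$, say the left one. If one of the $i$ cells following position $k_{t-m}$ did not touch the left side, this distance would be at least a constant times $\rho^ie^{-t+m}$. This is impossible when $C$ is large.
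\end{proof}

For a square $Q$ of rank at most $r$, define
$$
Z_r(Q;h,\varepsilon)=\sum_{R\subset Q}e^{h(R)+\varepsilon n(R)},
$$
where $R$ runs over the squares of rank $r$. We estimate this sum in two regimes. In the first, $r$ is so large that the buffer of $Q$ is used up.

\begin{lemma}\label{lem:long}
There are $\delta>0$ and an integer $K$ such that, uniformly for $|h|,|\varepsilon|\le\delta$ and for squares $Q$ of rank at most $r/K$,
$$
Z_r(Q;h,\varepsilon)=e^{s(h)r+o(r)}\,\nu_{\tau(h)}(Q).
$$
\end{lemma}

\begin{proof}
Write $\PP=\PP_{h,r}$ and $\nu=\nu_{\tau(h)}$. For large $K$, the square $Q$ restricts no digit after position $\min(k_{r/2},l_{r/2})$, and $\PP(Q)=\nu(Q)\ge e^{-\eta r/4}$. The measures $\PP$ and $\nu$ also agree on tall squares of rank $r$. By Lemma \ref{lem:tall}, if $\delta$ is small, these squares contribute $O(e^{-\eta r/2})$ both to $e^{-s(h)r}Z_r(Q;h,\varepsilon)$ and to $\int_Qe^{\varepsilon m_r}d\PP$. In view of \eqref{eq:P}, it remains to show that
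\begin{equation}\label{eq:moment}
\mathbb E(e^{\varepsilon m_r}\mid Q)=e^{o(r)}.
\end{equation}

Given the earlier digits, each digit takes each value with probability bounded below. So Lemma \ref{lem:run} gives $\PP(m_r>m\mid Q)\le Ce^{-\gamma(m-\kappa(r))}$ for $m\le r/2$. Since $m_r\le r$, the bound $Ce^{-\gamma(m/2-\kappa(r))}$ holds for all $m$. This gives the upper bound in \eqref{eq:moment} when $\delta<\gamma/2$. The lower bound follows from $\mathbb E(e^{\varepsilon m_r}\mid Q)\,\mathbb E(e^{-\varepsilon m_r}\mid Q)\ge1$.
\end{proof}

Call $\omega$ \emph{typical} if every digit $d$ occurs in it with frequency $p_d$. For such $\omega$ we have $k_t/t\to1/\chi_a$ and $l_t/t\to1/\chi_b$. By Lemmas \ref{lem:tall} and \ref{lem:run},
\begin{equation}\label{eq:typical}
n_t(\omega)=o(t),\qquad \frac{h(Q_t(\omega))}{t}\to\Big(\frac1{\chi_b}-\frac1{\chi_a}\Big)\,q\cdot h .
\end{equation}
In the second regime only a part of the buffer is used.

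\begin{lemma}\label{lem:short}
Define $\xi_0$ by $q\cdot H_{\xi_0}=0$. For every small $\zeta>0$ there is $\delta>0$ with the following property. If $\omega$ is typical, $q\cdot h=0$ and $|h|,|\varepsilon|\le\delta$, then as $t\to\infty$ and $r/t\to1+\zeta$,
$$
\log Z_r(Q_t(\omega);h,\varepsilon)=(\xi_0+\tau(h))\,\zeta t+o(t).
$$
\end{lemma}

\begin{proof}
Let $u=u_t(\omega)$. If $\zeta$ is small and $t$ is large, then $k_r\le l_t$ throughout $Q_t(\omega)$. A square $R\subset Q_t(\omega)$ of rank $r$ is then specified by two words. The first consists of the digits in positions $k_t+1,\dots,k_r$, whose rows form a prefix $v$ of $u$. The second is the word $w$ of rows in positions $l_t+1,\dots,l_r$. Draw these letters independently, with probabilities $a_d^{\xi_0}/P_j(\xi_0)$ and $e^{h_j}b_j^{\tau(h)}$ respectively. Then $R$ has probability
$$
\asymp\exp\big(-(\xi_0+\tau(h))(r-t)-H_{\xi_0}(v)+h(w)\big),
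$$
while $h(R)=h(u)-h(v)+h(w)$. By typicality, $H_{\xi_0}(v)$, $h(u)$ and $h(v)$ are $o(t)$, uniformly in $R$. So it suffices to show that $\mathbb Ee^{\varepsilon m_r}=e^{o(t)}$.

Among any $i$ consecutive letters of $u$, at least $\gamma i-o(t)$ are rows with two or more cells. By Lemma \ref{lem:run}, the probability that $m_r>m$ is therefore at most $e^{-\gamma m+o(t)}$ for $m\le r-t$. Since $m_r\le2t$, we conclude as in the previous proof when $\delta<\gamma\zeta/2$.
\end{proof}

\section{\textbf{Matched pairs}}

Let $E,F\in\SN$ and let $f:E\to F$ be a quasi-Lipschitz bijection. Choose $\kappa(t)=o(t)$ so that both $f$ and $f^{-1}$ send points at distance at most $2e^{-t}$ to points at distance less than $e^{-t+\kappa(t)}$. We use this function to define the margins in both carpets. We say that $\omega\in\Sigma$ and $\omega'\in\Sigma'$ \emph{correspond} if $f(\pi\omega)=\pi'\omega'$.

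\begin{defi}
A pair $(h,h')\in\R^{\SE}\times\R^{\SE'}$ is \emph{matched} if there is a constant $C$ such that, uniformly over corresponding sequences,
\begin{equation}\label{eq:matched}
|h(Q_t(\omega))-h'(Q_t'(\omega'))|\le C\big(n_t(\omega)+n'_t(\omega')\big)+o(t).
\end{equation}
\end{defi}

The matched pairs form a linear space $W$. Using a basis of $W$, we see that $C$ can be taken as small as we please when $(h,h')\in W$ is close to $0$.

Let $\omega$ and $\omega'$ correspond, put $t'=t-m'_t(\omega')$, and let $r\ge t$. In each square $R\subset Q_t(\omega)$ of rank $r$ pick a sequence, and let $R'$ be the square of rank $r$ of a corresponding sequence. By \eqref{eq:margin}, $R'\subset Q'_{t'}(\omega')$. By the choice of $\kappa$, each $R'$ arises from $O(e^{2\kappa(r)})$ squares $R$. Hence, given $\delta>0$, every $(h,h')\in W$ close enough to $0$ satisfies
\begin{equation}\label{eq:compare}
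Z_r(Q_t(\omega);h,-\delta)\le e^{o(r)}Z'_r(Q'_{t'}(\omega');h',\delta).
\end{equation}
The same holds with $E$ and $F$ exchanged.

\begin{lemma}\label{lem:closure}
If $(h,h')\in W$ is close to $0$, then
$$
s(h)=s'(h')\quad\text{and}\quad\big(H_{\sigma(\tau(h))},H'_{\sigma'(\tau'(h'))}\big)\in W .
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:long} to both sides of \eqref{eq:compare}. Taking $t=0$ gives $s(h)\le s'(h')$, and equality follows by symmetry. Taking $r=Kt$ and using \eqref{eq:parent} then gives
$$
\nu_{\tau(h)}(Q_t(\omega))\le e^{o(t)}C^{m_t'(\omega')}\nu'_{\tau'(h')}(Q'_t(\omega')).
$$
Together with the symmetric inequality and \eqref{eq:mass}, this is \eqref{eq:matched} for the new pair.
\end{proof}

\begin{lemma}\label{lem:pair}
There exist corresponding sequences which are both typical.
\end{lemma}

\begin{proof}
Let $U$ be a union of squares of rank $t$. Let $U'$ be the union of the squares of rank $t$ containing a sequence which corresponds to a sequence in $U$. Counting squares of rank $Kt$ as above, and using Lemma \ref{lem:long} and $s_0=s_0'$, we get $\mu(U)\le e^{o(t)}\mu'(U')$.

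Fix $\epsilon>0$, and take $\gamma\in(0,1)$ so small that a square of rank $t/2$ determines the first $\lfloor\gamma t\rfloor$ digits. Let $B_t\subset\Sigma'$ be the set where the frequencies among these digits differ from $p'$ by more than $\epsilon$. Let $U$ be the union of the squares of rank $t$ containing a sequence which corresponds to one in $B_t$. If $Q'\subset U'$ has rank $t$, then $\pi'(B_t)$ comes closer than $e^{-t+\kappa(t)}$ to $\widehat Q'$. By \eqref{eq:margin}, either $Q'\subset B_t$ or the margin of $Q'$ exceeds $t/2$. Both events have exponentially small $\mu'$-measure, by Chernoff's bound and Lemma \ref{lem:run}. So $\mu(U)$ is exponentially small in $t$. By the Borel-Cantelli lemma, for $\mu$-almost every $\omega$ all corresponding sequences are typical.
\end{proof}

\begin{prop}\label{prop:W}
We have $\tau'(h')=\tau(h)+c$ for all $(h,h')\in W$, and $\sigma'(\tau+c)=\sigma(\tau)-c$ for all $\tau$. Moreover, $(H_\xi,H'_{\xi-c})\in W$ for all $\xi\in\R$.
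\end{prop}

\begin{proof}
The function $\tau+\sigma(\tau)$ has derivative $1-\chi_b/\chi_a>0$ at $\tau_0$, and likewise for $F$. So by Lemma \ref{lem:closure} there is an analytic function $\Theta$ near $\tau_0$ such that
$$
\tau'(h')=\Theta(\tau(h))\quad\text{for all small }(h,h')\in W .
$$
The same lemma, applied to $(0,0)$, gives $(H_{\sigma_0},H'_{\sigma_0'})\in W$. Here $H_{\sigma_0}\neq0$, because the fibers are non-uniform. Apply the lemma again, to small multiples of this pair. By \eqref{eq:nonconst},
\begin{equation}\label{eq:curve}
\big(H_{\sigma(\tau)},H'_{\sigma'(\Theta(\tau))}\big)\in W\quad\text{for $\tau$ in a non-degenerate interval.}
\end{equation}
By analyticity, the projection of $W$ to $\R^{\SE}$ contains every $H_\xi$. Two of the functions $\log P_j$ have different zeros, so this projection has dimension at least $2$.

We can therefore choose $(h,h')\in W$ with $h\ne0$ and $q\cdot h=0$. Let $\omega,\omega'$ be given by Lemma \ref{lem:pair}. By \eqref{eq:typical} and \eqref{eq:matched}, $q'\cdot h'=0$ and $t'=t-o(t)$. Now Lemma \ref{lem:short}, \eqref{eq:compare} and symmetry give
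$$
\xi_0+\tau(xh)=\xi_0'+\tau'(xh')\quad\text{for all small } x .
$$
By \eqref{eq:nonconst}, $\Theta(\tau)-\tau$ is constant on a non-degenerate interval containing $\tau_0$. Hence $\Theta(\tau)=\tau+c$. On that interval, the equality $s=s'$ becomes $\sigma'(\tau+c)=\sigma(\tau)-c$. All three assertions follow from these facts and \eqref{eq:curve} by analytic continuation.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:main} and \ref{thm:rigid}}}

\subsection{Surfaces of positive polynomials}
Let $G\cong\Z^N$, written multiplicatively, and fix $\lambda_0\in\Hom(G,\R)$. Call a non-zero $A\in\R[G]$ \emph{admissible} if its coefficients are non-negative and $\lambda_0<0$ on its support. Every line parallel to $\lambda_0$ then meets $\SV(A)\subset\Hom(G,\R)$ exactly once, and transversally. So $\SV(A)$ is a closed connected analytic hypersurface, and $\{A\le1\}=\SV(A)+\R_{\ge0}\lambda_0$. The recession cone of this convex set consists of the $\lambda$ which are non-positive on the support of $A$. Hence, for admissible $A$ and $B$ with $\SV(A)=\SV(B)$,
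\begin{equation}\label{eq:cone}
\text{the supports of $A$ and $B$ generate the same cone in } G\otimes\R .
\end{equation}

We shall use the following theorem of Ax \cite{Ax}. If analytic germs $z_1,\dots,z_N$ are linearly independent over $\Q$ modulo constants, then the transcendence degree of $\CC(z_1,\dots,z_N,e^{z_1},\dots,e^{z_N})$ over $\CC$ is at least $N$ plus the rank of the Jacobian matrix of $(z_1,\dots,z_N)$.

\begin{lemma}\label{lem:Ax}
Let $A$ be admissible, and let $L\subset\Hom(G,\R)$ be a linear subspace which contains $\lambda_0$ and separates the points of $G$. Suppose that the elements of the support of $A$, regarded as linear forms on $L$, are not all proportional. Then every $B\in\R[G]$ which vanishes on $\SV(A)\cap L$ vanishes on $\SV(A)$.
\end{lemma}

\begin{proof}
The set $M=\SV(A)\cap L$ is a closed connected analytic hypersurface of $L$. If it were contained in an affine hyperplane of $L$, it would equal that hyperplane. By strict convexity, all elements of the support would then vanish on the direction of the hyperplane, and so be proportional. Thus $M$ lies in no affine hyperplane.

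Let $g_1,\dots,g_N$ be a basis of $G$, and put $z_i(\lambda)=\lambda(g_i)$ on $M$. Since $L$ separates points, the $z_i$ are linearly independent over $\Q$ modulo constants. Their Jacobian has rank $\dim L-1$, and their transcendence degree is at most $\dim L$. By Ax's theorem, $e^{z_1},\dots,e^{z_N}$ have transcendence degree at least $N-1$. So the prime ideal of elements of $\CC[G]$ vanishing on $M$ has height at most one. It contains the non-zero prime ideal of elements vanishing on $\SV(A)$, and the two must coincide.
\end{proof}

The next lemma is a version, for real coefficients, of a rigidity theorem of Fan, Rao and Zhang \cite{FRZ}. Their directional growth function is dual to $\SV(A)$.

\begin{lemma}\label{lem:coplanar}
Let $A,B$ be admissible with $\SV(A)=\SV(B)$. Suppose that for each of them some homomorphism $G\to\R$ equals $1$ on the support. Then $A^n=B^{n'}$ for some $n,n'\ge1$.
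\end{lemma}

\begin{proof}
The ideal of the hypersurface $\SV(A)$ in $\CC[G]$ is generated by an irreducible element $\Psi$, which divides $1-A$ and $1-B$. By hypothesis, there is a grading $G\to\Z$ for which $A$ is homogeneous of some degree $m>0$. The lowest homogeneous part of $\Psi$ divides $1$. So we may normalize $\Psi=1+\Psi_1+\dots+\Psi_r$, where $\Psi_k$ has degree $k$, $r\geq1$ and $\Psi_r\ne0$.

At every point $x$ of the complex torus, the polynomial $1+\sum_k\Psi_k(x)z^k$ divides $1-A(x)z^m$. Hence $\Psi_k^m/A^k$ takes finitely many values, and is constant. In particular, the Newton polytope of a non-zero $\Psi_k$ is $k/m$ times that of $A$. It follows that $1$ is the term of $\Psi$ on which $\lambda_0$ is largest. It also follows that $\Psi_r$ is the part of $\Psi$ supported on the convex hull of the other vertices of its Newton polytope.

These descriptions do not mention $A$, so $B$ leads to the same $\Psi_r$. Thus a power of $A$ is a constant multiple of a power of $B$. Evaluating on $\SV(A)$ shows that the constant is $1$.
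\end{proof}

\subsection{Application to carpets}
From now on $G\subset\GG$ is the group generated by the supports of $\Phi_E$ and $\Phi_F^c$, and $\lambda_0(b,P)=\log b$. Both polynomials are admissible. Every homomorphism $G\to\R$ extends to $\GG$, so it is enough to compare their surfaces in $\Hom(G,\R)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $L$ consist of the homomorphisms
$$
\lambda(b,P)=\tau\log b+\sum_ix_i\log P(\xi_i),\qquad \tau,x_i,\xi_i\in\R .
$$
It separates the points of $G$. For such $\lambda$ put $h=\sum x_iH_{\xi_i}$ and $h'=\sum x_iH'_{\xi_i-c}$. Then $\Phi_E(\lambda)=1$ means $\tau=\tau(h)$, and $\Phi_F^c(\lambda)=1$ means $\tau+c=\tau'(h')$. By Proposition \ref{prop:W}, these conditions are equivalent.

If the row weights of $E$ were proportional as forms on $L$, the functions $\log P_j$ would have a common zero, which is excluded. The same applies to the support of $\Phi_F^c$. Lemma \ref{lem:Ax} now shows that $1-\Phi_F^c$ vanishes on $\SV(\Phi_E)$, and that $1-\Phi_E$ vanishes on $\SV(\Phi_F^c)$.
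\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rigid}}]
(i) Twisting preserves coplanarity, so this follows from Theorem \ref{thm:main} and Lemma \ref{lem:coplanar}.

(ii) For $P=\sum c_ia_i^\xi$ with distinct $a_i$, let $\lambda(b,P)$ be the logarithm of the coefficient of the largest $a_i$. This defines a homomorphism which is non-negative on the row weights of $E$. By \eqref{eq:cone}, it is non-negative on the support of $\Phi_F^c$. On a row of $F$ whose unique widest cell has width $a$, its value is $c|\log a|$. Hence $c\ge0$, and by symmetry $c\le0$.

(iii) The Newton polytopes of $\Phi_E$ and $\Phi_F$ are simplices with $\#\SE$ and $\#\SE'$ vertices. By (i) and (ii), $(\Phi_E)^n=(\Phi_F)^{n'}$, so $\#\SE=\#\SE'\ge2$. Evaluating at $\lambda=0$ gives $n=n'$. Since both polynomials are positive functions of $\lambda$, they are equal.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:quasi}}}

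In the rest of the paper, $E$ and $F$ are separated Lalley-Gatzouras carpets. Suppose $\omega\neq\tilde\omega$ share exactly $k$ initial digits and exactly $l\in[k,\infty]$ initial rows. The vertical distance between $\pi\omega$ and $\pi\tilde\omega$ is $\asymp b_{\omega|l}$. The horizontal distance is at most $a_{\omega|k}$, and it is $\asymp a_{\omega|k}$ if $l>k$. So $\pi$ is bi-Lipschitz for the ultrametric
$$
\varrho(\omega,\tilde\omega)=\max\{a_{\omega|k},b_{\omega|l}\},
$$
and we identify $E$ with $(\Sigma,\varrho)$. The closed balls of radius $e^{-t}$ are the squares of rank $t$.

Assume for now that $E,F\in\SN$ and $\SV(\Phi_E)=\SV(\Phi_F^c)$. For words of rows $w$ of $E$ and $w'$ of $F$, define the functions
$$
[w]=\log P_w,\qquad[w']=\log P'_{w'}(\cdot-c).
$$
Let $X$ be the real span of the $[j]$, $j\in\SE$, equipped with a Euclidean norm. Then $\dim X\ge2$, and $|y(\xi)|\le C\|y\|(1+|\xi|)$ for $y\in X$. By \eqref{eq:cone}, we obtain the same space $X$, and the same polytope
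$$
\Delta=\operatorname{conv}\{[j]/|\log b_j|;~j\in\SE\},
$$
if we use the rows of $F$. A linear form $h\in X^*$ defines vectors $(h[j])_j$ and $(h[j'])_{j'}$, which we also call $h$. The equality of the surfaces gives $\tau'(h)=\tau(h)+c$.

\subsection{Blocks}
Let $T$ be large. A \emph{$T$-block} is a word of rows of height at most $e^{-T}$, none of whose proper prefixes has this property. Fix a maximal $\sqrt T$-separated subset of $T\Delta$, and call its points \emph{colours}. The colour of a $T$-block $w$ is a colour $z$ nearest to $[w]$, with ties broken by a fixed rule. Then $\|[w]-z\|\le2\sqrt T$.

\begin{lemma}\label{lem:block}
Let $N$ and $N'$ be the numbers of $T$-blocks of $E$ and of $F$ with a given colour $z$. Then
$$
\log N'=\log N+cT+O(\sqrt T),\qquad \min(\log N,\log N')\ge\gamma\sqrt T\log T .
$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of $x\in\R_{\ge0}^{\SE}$ with $\sum x_j|\log b_j|=T$. Put $[x]=\sum x_j[j]$, $|x|=\sum x_j$ and $\SH(x)=\sum x_j\log(|x|/x_j)$. The function $\SH$ is concave, non-negative and $O(T)$ on $\Pi$. The vector of letter counts of a block is within $O(1)$ of $\Pi$. For $x\in\Pi$ and a large constant $C$, Stirling's formula shows that the number of blocks whose count vector is within $C$ of $x$ is $e^{\SH(x)+O(\log T)}$. (For the lower bound, round $x$ down and extend each resulting word to a block.)

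Let $V\subset X$ be the closed Voronoi cell of $z$. It is convex and contains the ball of radius $\sqrt T/2$ about $z$. Choose $x^0\in\Pi$ with $[x^0]=z$, and let $\epsilon=C_1/\sqrt T$ with $C_1$ large. Replacing $x$ by $(1-\epsilon)x+\epsilon x^0$ lowers $\SH$ by at most $O(\sqrt T)$. If $[x]$ was within $O(1)$ of $V$, the new point has its image in $V$ at distance at least $C_1/4$ from the boundary. As there are only polynomially many count vectors, we obtain
$$
\log N=\max\{\SH(x);~x\in\Pi,\ [x]\in V\}+O(\sqrt T).
$$
By Gibbs' inequality, $\max_{x\in\Pi}(\SH(x)+h[x])=T\tau(h)$ for every $h\in X^*$. Convex duality then gives, for $y\in T\Delta$,
$$
\max\{\SH(x);~x\in\Pi,\ [x]=y\}=\inf_{h\in X^*}\big(T\tau(h)-h(y)\big).
$$
Since $\tau'(h)=\tau(h)+c$, the first assertion follows.

For the second, let $x^1\in\Pi$ have equal coordinates, and take $x=(1-\epsilon)x^0+\epsilon x^1$ with $\epsilon$ a small multiple of $1/\sqrt T$. Then $[x]\in V$. The least coordinate of $x$ lies between $\gamma\sqrt T$ and $|x|/2$, and $|x|\asymp T$. So this coordinate alone contributes at least $\gamma\sqrt T\log T$ to $\SH(x)$.
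\end{proof}

\subsection{Fillings}
A \emph{filling} of a word of rows $w$ is a word of digits with these rows. If it has width $a$, its \emph{depth} is $|\log a|$. The least and the greatest depth of a filling of $w$ are $\ell_-[w]$ and $\ell_+[w]$, where
$$
\ell_\mp(y)=-\lim_{\xi\to\pm\infty}y(\xi)/\xi
$$
are linear forms on $X$. This is true in both carpets.

Put $\Lambda=\sqrt{\log T}$. For each colour $z$, cut $[\ell_-(z),\ell_+(z)]$ into intervals with lengths between $T/\Lambda$ and $2T/\Lambda$, leaving it uncut if it is too short. The \emph{shade} of a filling of a $T$-block of colour $z$ is the left endpoint $s$ of the interval nearest to its depth, again with a fixed rule for ties. The depth is then $s+O(T/\Lambda)$. Since $a_d<b_d$, we have $T<s\le CT$.

\begin{lemma}\label{lem:filling}
Let $w$ and $w'$ be $T$-blocks of $E$ and $F$ of colour $z$. Let $N$ and $N'$ be the numbers of their fillings with a given shade $s$. Then $N,N'\ge1$ and
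$$
\log N'=\log N-cs+O\big(\Lambda\sqrt T+|c|T/\Lambda\big).
$$
\end{lemma}

\begin{proof}
Let $I\subset\R$ be the interval, possibly unbounded, of the depths which receive the shade $s$. Give a filling of $w$ of width $a$ the probability $a^\xi/P_w(\xi)$. Its depth is then a sum of $O(T)$ bounded independent variables. So with probability at least $1/2$ it differs from its mean $\bar s(\xi)$ by less than $C_1\sqrt T$. The function $\bar s$ is continuous and non-increasing, and it is within $CT/|\xi|$ of $\ell_\mp[w]$ when $\pm\xi>0$.

Let $I_0$ be the closed interval obtained by shortening $I$ by $C_1\sqrt T$ at each finite end. The finite ends of $I_0$ lie between $\ell_-[w]$ and $\ell_+[w]$, at distance at least $T/(2\Lambda)$ from both. So there is a $\xi$ of least modulus with $\bar s=\bar s(\xi)\in I_0$, and $|\xi|=O(\Lambda)$. For this $\xi$ we get $N\ge1$ and
$$
\log N\ge\log P_w(\xi)+\xi\bar s-O(\Lambda\sqrt T).
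$$
If $\xi>0$ then $\bar s$ is the right end of $I_0$, and if $\xi<0$ it is the left end. Hence $\xi y\le\xi\bar s+O(\Lambda\sqrt T)$ for all $y\in I$. Consequently the width $a'$ of a filling of $w'$ with shade $s$ satisfies
$$
(\xi-c)\log a'\ge-\xi\bar s+cs-O\big(\Lambda\sqrt T+|c|T/\Lambda\big).
$$
The sum of $(a')^{\xi-c}$ over these fillings is at most $e^{[w'](\xi)}\le P_w(\xi)e^{O(\Lambda\sqrt T)}$. This gives the upper bound for $\log N'$. The lower bound is obtained by exchanging $E$ and $F$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:quasi}}]
Quasi-Lipschitz maps preserve the Hausdorff and box dimensions, and hence the uniformity of fibers. With Theorem \ref{thm:main}, this proves the necessity.

For the sufficiency we use the fact that a set of $N\ge1$ options has a complete binary prefix code whose words have length $\log_2N+O(1)$. Case (i) is of a known type (compare \cite{WX}). By \eqref{eq:mass}, each square of rank $i^2$ contains $e^{s_0(2i+1)+O(1)}$ squares of rank $(i+1)^2$, and $s_0=\dim_HE$. Coding these successive choices gives a quasi-Lipschitz map onto $\{0,1\}^\infty$ with the metric $2^{-k/s_0}$, where $k$ is the length of the common prefix.

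Now assume (ii). Fix a large $i_0$ and put $T_i=i$ for $i\ge i_0$. Cut the row sequence of $\omega\in\Sigma$ into consecutive $T_i$-blocks $w_i$, so that $\omega$ is cut into fillings of these blocks. Let $z_i$ be the colour of $w_i$ and $s_i$ the shade of its filling. By the two lemmas, the set $\mathcal Y$ of sequences $(z_i,s_i)_{i\geq i_0}$ which occur is the same for $E$ and $F$.

Given an element of $\mathcal Y$, the sequence $\omega$ is determined by a list of choices. We schedule the choice of $w_i$, among the blocks of colour $z_i$, at time $t_i=\sum_{m\le i}T_m$. We schedule the choice of its filling, among those of shade $s_i$, at the later time $t_i^*=\sum_{m\le i}s_m$. Make the choices in order of time, blocks first in case of a tie, and concatenate their code words. Every binary sequence can be decoded in exactly one way, so we obtain a bijection $\Sigma\to\mathcal Y\times\{0,1\}^\infty$. Doing the same for $F$ and composing, we obtain a bijection $f:\Sigma\to\Sigma'$.

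Let $B(t)$ and $B'(t)$ be the numbers of bits used up to time $t$ by $\omega$ and by $f(\omega)$. Up to this time there are $O(\sqrt t)$ choices, all with $T_i=O(\sqrt t)$. The sum of the $T_i$ over the chosen blocks and the sum of the $s_i$ over the chosen fillings both equal $t+O(\sqrt t)$. So the terms $cT$ and $-cs$ in Lemmas \ref{lem:block} and \ref{lem:filling} cancel, and
$$
|B(t)-B'(t)|=O\big(t^{3/4}\sqrt{\log t}+|c|\,t/\sqrt{\log t}\big).
$$
Fix $0<\epsilon<1$. By Lemma \ref{lem:block}, the blocks chosen between the times $t$ and $(1+\epsilon)t$ use at least $\gamma\epsilon(t^{3/4}\log t+|c|t)$ bits in one of the two carpets, namely in $F$ if $c\ge0$ and in $E$ otherwise. This dominates the discrepancy. Hence, for large $t$ and all $\omega$,
\begin{equation}\label{eq:bits}
B'(t)\le B((1+\epsilon)t),\qquad B(t)\le B'((1+\epsilon)t).
\end{equation}

The blocks up to the $i$-th have total height $e^{-(1+o(1))t_i}$, and their fillings have total width $e^{-(1+o(1))t_i^*}$. Also $t_{i+1}/t_i\to1$ and $t^*_{i+1}/t^*_i\to1$, all uniformly in $\omega$. Let $\varrho(\omega,\tilde\omega)\le e^{-t}$ with $t$ large. Then $\omega$ and $\tilde\omega$ have the same schedule, colours, shades and choices up to time $(1-\epsilon)t$. So they share their first $B((1-\epsilon)t)$ bits. By \eqref{eq:bits}, their images make the same choices up to time $(1-2\epsilon)t$. Therefore $\varrho'(f(\omega),f(\tilde\omega))\le e^{-(1-3\epsilon)t}$. The same argument applies to $f^{-1}$, so $f$ is quasi-Lipschitz.
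\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:lip}}}

The main step does not require coplanarity.

\begin{prop}\label{prop:resonance}
Let $E,F$ be separated Lalley-Gatzouras carpets with non-uniform fibers. If $E\sim F$ and $c\ne0$, then all widths and heights of $E$ are integer powers of a single number.
\end{prop}

Let $f:\Sigma\to\Sigma'$ be a bi-Lipschitz bijection. By Theorem \ref{thm:main} we may use the notation of Section 5, and we abbreviate $\ell_-$ to $\ell$. We have
\begin{equation}\label{eq:sandwich}
Q'_{t+C}(f\omega)\subset f(Q_t(\omega))\subset Q'_{t-C}(f\omega),
\end{equation}
where a square of negative rank means the whole space.

\subsection{Tangent maps}
We first remove the error terms of Section 3. Let $W_0\subset W$ be the space of pairs for which $h(Q_t(\omega))-h'(Q'_t(f\omega))$ is bounded. There are no tall squares, so \eqref{eq:P} gives $Z_r(Q;h,0)\asymp e^{s(h)r}\nu_{\tau(h)}(Q)$ for every $h$, once $r$ is large in terms of $Q$. Let $(h,h')\in W_0$ and $\tau=\tau(h)$. Comparing these sums by means of \eqref{eq:sandwich}, and using Proposition \ref{prop:W}, we get
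\begin{equation}\label{eq:equiv}
\nu_\tau(Q_t(\omega))\asymp\nu'_{\tau+c}(Q'_t(f\omega)).
\end{equation}
By \eqref{eq:mass}, $(H_{\sigma(\tau)},H'_{\sigma(\tau)-c})\in W_0$. Starting from $(0,0)$ and arguing as for \eqref{eq:curve}, we find that $(H_\xi,H'_{\xi-c})\in W_0$ for all $\xi$. Thus \eqref{eq:equiv} holds for all $\tau$. Since evaluations at points span $X^*$, we also have
\begin{equation}\label{eq:buffer}
[u_t(\omega)]-[u'_t(f\omega)]=O(1).
\end{equation}

In fact $f$ also respects the order of the letters in the buffer. For a word of rows $u$ and $s\ge0$, let $u\langle s\rangle$ be the shortest prefix $v$ of $u$ with $\ell[v]\ge s$, or $u$ itself if there is none.

\begin{lemma}\label{lem:prefix}
Uniformly in $\omega$, $t$ and $s$, we have $[u_t(\omega)\langle s\rangle]-[u'_t(f\omega)\langle s\rangle]=O(1)$.
\end{lemma}

\begin{proof}
The vectors $[j]$ generate the same pointed polyhedral cone in $X$ as the vectors $[j']$. Let $h\in X^*$ be non-negative on this cone and zero on one of its facets. Since $\dim X\ge2$, the form $h$ vanishes on some row of each carpet. With $u=u_t(\omega)$, we claim that
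\begin{equation}\label{eq:min}
\min\{h(R);~R\subset Q_t(\omega)\text{ of rank }t+s\}=h[u]-h[u\langle s\rangle]+O(1).
\end{equation}
Indeed, in passing to $R$, a prefix $v$ with $\ell[v]\le s+O(1)$ is removed from $u$, and the rest of $u$ stays in the buffer. This gives the lower bound. It is attained by always choosing a widest cell and appending only rows on which $h$ vanishes.

A bounded change of $t$ or $s$ changes the right side of \eqref{eq:min} by $O(1)$. So by \eqref{eq:sandwich} and \eqref{eq:buffer}, that side is the same for $\omega$ and $f\omega$ up to $O(1)$. The forms $h$ under consideration span $X^*$, and the lemma follows from \eqref{eq:buffer}.
\end{proof}

For an infinite sequence of rows $u$, let $M(u)$ be the space of its fillings, the distance being the width of the common prefix. Let $Y=\SE^\infty$, the distance being the height of the common prefix. Give $M(u)\times Y$ the maximum metric. The ball of radius $e^{-r}$ about a point $z$ is specified by a filling of a prefix $v_r$ of $u$ and by a word of rows $w_r$. We write $\alpha_r$ for the width of this filling and $\beta_r$ for the height of $w_r$. Both are $\asymp e^{-r}$.

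\begin{lemma}\label{lem:tangent}
Let $j_0\in\SE$. There are a sequence $u'$ and a bi-Lipschitz map $g$ from $M(j_0^\infty)\times Y$ onto an open subset of $M'(u')\times Y'$ such that the data of $z$ and $g(z)$ satisfy, uniformly in $z$ and $r$,
$$
[v_r]-[v_r']=O(1),\qquad[w_r]-[w'_r]=O(1).
$$
\end{lemma}

\begin{proof}
Choose $j_1$ with $[j_1]$ not proportional to $[j_0]$, and $h\in X^*$ with $h[j_0]=0$ and $h[j_1]=\ell[j_1]$. Given $T$, take $N$ much larger than $T$. The lengths of buffers tend to infinity with the rank, so there is a square $Q=Q_t(\omega)$ whose buffer $u$ begins with $j_0^Nj_1^N$. Let $u'$ be the buffer of $Q'=Q'_{t-C}(f\omega)\supset f(Q)$.

Let $\tilde\omega\in Q$ and $0\le r\le T$. The buffer $u_{t+r}(\tilde\omega)$ is obtained from $u$ by removing a prefix $v$ and appending a word $w$. Define $v'$ and $w'$ in the same way from $u'$ and $u'_{t+r}(f\tilde\omega)$. Both $\ell[v]$ and $\ell[v']$ are at most $T+O(1)$. Put $s_*=N\ell[j_0]$. Lemma \ref{lem:prefix}, applied at rank $t+r$ with $s=s_*$ and then at rank $t$, shows that the function
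$$
x\mapsto h[u\langle x+s_*\rangle]-h[u\langle x\rangle]
$$
takes the same value at $\ell[v]$ and at $\ell[v']$, up to $O(1)$. In this range the function equals $x+O(1)$. Hence $\ell[v]=\ell[v']+O(1)$. Lemma \ref{lem:prefix} now gives $[v]-[v']=O(1)$, and \eqref{eq:buffer} gives $[w]-[w']=O(1)$. The constants do not depend on $T$.

Multiply distances by $e^t$. Down to the scale $e^{-T}$, and up to bounded factors, $Q$ is then a copy of $M(j_0^\infty)\times Y$ and $Q'$ is a copy of $M'(u')\times Y'$, where $u'$ is continued arbitrarily. At each fixed scale there are finitely many possibilities for the relevant prefix of $u'$ and for the induced map on balls. So a diagonal argument as $T\to\infty$ produces $u'$ and $g$. The image of $g$ is open because $f(Q)$ is a union of squares of rank $t+C$.
\end{proof}

\subsection{Resonance}
The following argument is due to Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}. We write $B_r(z)$ for the closed ball of radius $e^{-r}$, where $r=0,1,2,\dots$

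\begin{lemma}\label{lem:exact}
Let two compact ultrametric spaces of diameter at most $1$ carry measures $m$ and $m'$, for each of which the ratio of the masses of $B_{r+1}(z)$ and $B_r(z)$ takes finitely many values, all positive. Let $g$ be a bi-Lipschitz map of the first space onto an open subset of the second, with $m(B_r(z))\asymp m'(B_r(gz))$. Then every ball contains a ball $B$ such that $m(B_r(z))/m'(B_r(gz))$ takes finitely many values for $z\in B$ and $r\ge0$.
\end{lemma}

\begin{proof}
The set $g(B_r(z))$ is a union of boundedly many balls of radius $e^{-r-C}$ inside a ball of radius $e^{-r+C}$. So $m'(gB_r(z))/m'(B_r(gz))$ takes finitely many values. Thus $J(B)=m'(gB)/m(B)$ is bounded, and $J(B_{r+1}(z))/J(B_r(z))$ takes finitely many values.

Inside the given ball, choose $B$ with $J(B)$ so close to the supremum that no ball of the next level in $B$ can have a larger value. Since $J(B)$ is an average of the values on those balls, all of them equal $J(B)$. By induction, $J$ is constant on the balls contained in $B$.
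\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:resonance}}]
\emph{Step 1: the heights.} Let $g$ be given by Lemma \ref{lem:tangent}, and let $h\in X^*$. On $M(j_0^\infty)\times Y$ take the product measure $m_h$ with weights $1/P_{j_0}(0)$ on the digits and $e^{h[j]}b_j^{\tau(h)}$ on the rows. On $M'(u')\times Y'$ take the product measure $m_h'$ with weights $(a_d')^{-c}/P'_{j'}(-c)$ and $e^{h[j']}(b'_{j'})^{\tau(h)+c}$. Then
$$
\log\frac{m_h(B_r(z))}{m'_h(B_r(gz))}=\tau(h)\log\frac{\beta_r}{\beta'_r}+h\big([w_r]-[w_r']\big)+\Xi_r,
$$
where $\Xi_r=[v_r'](0)-[v_r](0)+c\log(\alpha_r'/\beta_r')$. This is bounded, so Lemma \ref{lem:exact} applies.

By \eqref{eq:nonconst} and $\dim X\ge2$, the function $\tau$ is not affine on $X^*$. So finitely many vectors $(\tau(h),h,1)$ span $\R\times X^*\times\R$. Applying Lemma \ref{lem:exact} to these $h$ in turn, we find a ball $B$ on which both $\beta_r/\beta_r'$ and $\Xi_r$ take finitely many values.

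Consider the points $z=(x,y)\in B$, where $x$ is fixed and eventually consists of widest cells, and $y$ runs over a cylinder. Then $\ell[v_r]=r+O(1)$, and hence $\ell[v'_r]=r+O(1)$. Since $\alpha'_r\asymp e^{-r}$, the filling of $v_r'$ contains only boundedly many cells which are not widest in their row. So for each $r$ there are boundedly many possibilities for $v_r$, $v_r'$ and $\alpha_r'$. As $c\ne0$, the same is true of $\beta'_r$, and therefore of $\beta_r$. If two heights were multiplicatively independent, the number of values of $\beta_r$ would tend to infinity with $r$. Hence the heights of $E$ are powers of one number.

\smallskip
\emph{Step 2: the widths.} Let $\psi:\R_{>0}\to\R$ be any group homomorphism which vanishes on the heights of $E$. It suffices to show that $\psi$ vanishes on the widths. By \eqref{eq:cone}, it vanishes on the heights of $F$. Put $\phi(x)=\psi(x^{1/c})$.

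Fix $\tau$ and $\sigma=\sigma(\tau)$. In this step $p,q$ denote the digit and row weights of $\nu_\tau$, and $p',q'$ those of $\nu'_{\tau+c}$. By \eqref{eq:equiv} and Lemma \ref{lem:exact}, there is a ball on which
\begin{equation}\label{eq:phi}
\phi\big(\nu_\tau(Q_t(\omega))\big)-\phi\big(\nu'_{\tau+c}(Q'_t(f\omega))\big)=O(1),\qquad t=0,1,2,\dots
\end{equation}
By \eqref{eq:equiv}, we can choose $\omega$ in this ball so that $\omega$ and $\omega'=f\omega$ have digit frequencies $p$ and $p'$. The first term of \eqref{eq:phi}, divided by $t$, then tends to
\begin{equation}\label{eq:rate}
\frac{\sum p_d\phi(a_d^\sigma)-\sum q_j\phi(P_j(\sigma))}{\sum p_d|\log a_d|}+\frac{\sum q_j\phi(b_j^\tau P_j(\sigma))}{\sum q_j|\log b_j|}.
\end{equation}

The homomorphism $(b,P)\mapsto\log(b^\tau P(\sigma))$ is a point of the common surface of $\Phi_E$ and $\Phi_F^c$. Their derivatives at this point in a direction $\lambda$ are
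$$
\sum q_j\lambda(b_j,P_j)\quad\text{and}\quad\sum q'_{j'}\lambda\big(b'_{j'},P'_{j'}(\cdot-c)\big).
$$
These are proportional, with a positive factor independent of $\lambda$. For any homomorphism $\chi:\R_{>0}\to\R$, we may take for $\lambda$ the maps $\chi(b)$ and $\chi(P(\sigma))$. We may also take the logarithmic derivative which sends $P=\sum c_ia_i^\xi$ to $\sum c_ia_i^\sigma\chi(a_i)/P(\sigma)$. This last choice gives the two means $\sum p_d\chi(a_d)$ and $\sum p_d'\chi(a_d')$.

It follows that \eqref{eq:rate} is also the linear growth rate of $\phi$ applied to
$$
(a'_{\omega'|k'_t})^\sigma(b'_{\omega'|l'_t})^\tau P'_{u'_t(\omega')}(\sigma-c)=\nu'_{\tau+c}(Q_t'(\omega'))\,\big(a'_{\omega'|k'_t}/b'_{\omega'|l'_t}\big)^c .
$$
Comparing with \eqref{eq:phi}, we get $\psi(a'_{\omega'|k'_t})=o(t)$. Hence $\sum p'_d\psi(a'_d)=0$, and so $\sum p_d\psi(a_d)=0$. In other words,
\begin{equation}\label{eq:last}
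\sum_da_d^\sigma b_d^\tau\psi(a_d)=0\quad\text{whenever}\quad\sum_da_d^\sigma b_d^\tau=1 .
\end{equation}

If $\log a_d/\log b_d$ does not depend on $d$, then by Step 1 the widths are powers of one number. So the numbers $\psi(a_d)$ have one sign, and \eqref{eq:last} shows that they vanish. Otherwise, apply Lemma \ref{lem:Ax} to $A=\sum_d[a_d,b_d]$, in the subgroup of $\R_{>0}^2$ generated by its support, with $L$ spanned by $\log a$ and $\log b$. By \eqref{eq:last}, the derivative of $A$ in the direction $(a,b)\mapsto\psi(a)$ vanishes on all of $\SV(A)$. So $\SV(A)$ is invariant under translations in this direction, and strict convexity forces $\psi(a_d)=0$ for all $d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lip}}]
Suppose $E\sim F$. Condition (i) follows from Theorem \ref{thm:rigid}. It implies that the $n$-th iterate of $E$ and the $n'$-th iterate of $F$ have the same widths and heights, apart from multiplicities. So (ii) follows from Proposition \ref{prop:resonance}.

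Conversely, assume (i) and (ii). Iteration changes neither the attractor nor the separation, so we may suppose that $\Phi_E=\Phi_F^c$. If $c=0$, then $\Sigma$ and $\Sigma'$ are isometric.

Otherwise, let $\vartheta\in(0,1)$ generate the group generated by the widths and heights. The $c$-th power of each width or height is a ratio of two multiplicities. So $\vartheta^c=n_1/n_2$ with coprime positive integers $n_1,n_2$. The distinct row weights of $E$ and $F$ are paired by the twist. Paired weights of height $\vartheta^i$ occur $n_1^iM$ times in $E$ and $n_2^iM$ times in $F$, for some integer $M$. Within such rows, a width $\vartheta^i$ occurs $n_2^iN$ times in $E$ and $n_1^iN$ times in $F$, for some integer $N$.

Let $\Sigma_0$ be the symbolic space with the reduced multiplicities $M$ and $N$, equipped with the metric $\varrho$. A row of $E$ of height $\vartheta^i$ is a row of $\Sigma_0$ labelled by a word in $\{1,\dots,n_1\}^i$. A cell of width $\vartheta^i$ in that row is a cell of $\Sigma_0$ labelled by a word in $\{1,\dots,n_2\}^i$. Concatenating the labels of each kind gives a bijection
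$$
\Sigma\longrightarrow\Sigma_0\times\{1,\dots,n_1\}^\infty\times\{1,\dots,n_2\}^\infty .
$$
Give the last two factors the metric $\vartheta^k$, where $k$ is the length of the common prefix. A ball of radius $\vartheta^i$ in $\Sigma$ determines a ball of that radius in $\Sigma_0$ and the first $i$ letters of both label sequences. In turn, it is determined by that ball and the first $i+C$ letters. So the bijection is bi-Lipschitz. The same holds for $\Sigma'$ with $n_1$ and $n_2$ exchanged, and therefore $E\sim F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{BK} A. Banaji and I. Kolossv\'ary, \emph{Intermediate dimensions of Bedford-McMullen carpets with applications to Lipschitz equivalence}, arXiv:2111.05625.

\bibitem{Bar} K. Bara\'nski, \emph{Hausdorff dimension of the limit sets of some planar geometric constructions}, Adv. Math. \textbf{210} (2007), 215--245.

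\bibitem{CP} D. Cooper and T. Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. \textbf{28} (1988), 203--221.

\bibitem{FM} K. J. Falconer and D. T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

\bibitem{FRZ} A.-H. Fan, H. Rao and Y. Zhang, \emph{Higher dimensional Frobenius problem: maximal saturated cone, growth function and rigidity}, arXiv:1411.7118.

\bibitem{FY} J. M. Fraser and H. Yu, \emph{Assouad type spectra for some fractal families}, arXiv:1611.08857.

\bibitem{HRWX} L.-Y. Huang, H. Rao, Z.-Y. Wen and Y.-L. Xu, \emph{Box-counting measure of metric spaces}, arXiv:2111.00752.

\bibitem{KOR} A. K\"aenm\"aki, T. Ojala and E. Rossi, \emph{Rigidity of quasisymmetric mappings on self-affine carpets}, arXiv:1607.02244.

\bibitem{LG} S. P. Lalley and D. Gatzouras, \emph{Hausdorff and box dimensions of certain self-affine fractals}, Indiana Univ. Math. J. \textbf{41} (1992), 533--568.

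\bibitem{LLM} B. Li, W. Li and J. J. Miao, \emph{Lipschitz equivalence of McMullen sets}, Fractals \textbf{21} (2013).

\bibitem{MXX} J. J. Miao, L.-F. Xi and Y. Xiong, \emph{Gap sequences of McMullen sets}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1629--1637.

\bibitem{RRW} H. Rao, H.-J. Ruan and Y. Wang, \emph{Lipschitz equivalence of Cantor sets and algebraic properties of contraction ratios}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1109--1126.

\bibitem{RXZ} H. Rao, Y.-L. Xu and Y. Zhang, \emph{Point-wise doubling indices of measures and its application to bi-Lipschitz classification of Bedford-McMullen carpets}, arXiv:2501.02426.

\bibitem{RYZ} H. Rao, Y.-M. Yang and Y. Zhang, \emph{Invariance of multifractal spectrum of uniform self-affine measures and its applications}, arXiv:2005.07451.

\bibitem{RZ} H. Rao and Y. Zhang, \emph{Higher dimensional Frobenius problem and Lipschitz equivalence of Cantor sets}, arXiv:1411.7116.

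\bibitem{WX} Q. Wang and L.-F. Xi, \emph{Quasi-Lipschitz equivalence of Ahlfors-David regular sets}, Nonlinearity \textbf{24} (2011), 941--950.

\bibitem{Xi} L.-F. Xi, \emph{Quasi-Lipschitz equivalence of fractals}, Israel J. Math. \textbf{160} (2007), 1--21.

\bibitem{YZ} Y.-M. Yang and Y. Zhang, \emph{Lipschitz classification of Bedford-McMullen carpets with uniform horizontal fibers}, arXiv:2007.11397.

\end{thebibliography}

\end{document}
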